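\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,eucal,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\rr}{{\langle r\rangle}}
\DeclareMathOperator*{\Res}{\mathrm{Res}}
\DeclareMathOperator*{\Lim}{\mathcal{L}\mathit{im}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the Hurwitz-type formula for hyperbolic-sine analogues of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komori, Matsumoto and Tsumura expressed hyperbolic-sine analogues of Eisenstein series by generalized Hurwitz numbers. We give a short proof of their theorem, for all parameters and all the modes of summation which they allow. We observe that a generalized Hurwitz number is one residue of a function on a cylinder, and that the other residues of the same function are the rows of the double series. The explicit formulas in terms of Hurwitz numbers and Bernoulli polynomials are obtained by computing the first residue.
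\end{abstract}

\section{Introduction}\label{sec-1}

We write $\N$, $\Z$, $\mathbb{R}$ and $\mathbb{C}$ for the sets of positive integers, integers, real numbers and complex numbers. The integer part and the fractional part of $x\in\mathbb{R}$ are $[x]$ and $\{x\}$. Empty sums are $0$.

Let $\varpi=2\int_0^1(1-t^4)^{-1/2}dt$ be the lemniscate constant. Hurwitz \cite{Hur} showed that
\begin{equation}\label{hurwitz}
\sum_{(m,n)\in\Z^2\setminus\{(0,0)\}}\frac{1}{(m+ni)^l}=\frac{(2\varpi)^l}{l!}H_l\qquad(l\geq3),
\end{equation}
where $H_4=1/10$, $H_8=3/10$, $H_{12},\ldots$ are positive rational numbers and $H_l=0$ for $4\nmid l$. For a general lattice, and for sums twisted by a character, the part of $H_l$ is played by the Laurent coefficients of Kronecker's quotient of theta functions (see Katayama \cite{Kat} and Weil \cite[Chapter 8]{Weil}).

Tsumura \cite{TsBul,TsAust} discovered that such sums can still be evaluated after a hyperbolic factor is inserted. One of his formulas is
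\begin{equation}\label{tsumura}
\sum_{m\neq0}\sum_{n\in\Z}\frac{(-1)^n}{\sinh(m\pi)(m+ni)^3}
=\frac{\varpi^4}{15\pi}-\frac{7}{90}\pi^3+\frac16\pi^2 .
\end{equation}
Komori, Matsumoto and Tsumura \cite{KMT} then proved a general theorem, in which the lattice, the character and the power of the hyperbolic sine are arbitrary. It is recalled below as Theorem \ref{main}, and our purpose is to give a simpler proof of it.

We first state its consequence for the square lattice. Define Bernoulli polynomials of higher order by
\begin{equation}\label{bern}
\Bigl(\frac{te^{zt}}{e^t-1}\Bigr)^r=\sum_{j=0}^\infty B_j^\rr(z)\frac{t^j}{j!},
\qquad B_j(z)=B_j^{\langle1\rangle}(z).
\end{equation}
For fixed $k,r\in\N$ and $0\leq l\leq k+r$, put
\begin{equation}\label{def-c}
c_l(z,\alpha)=\frac{B^\rr_{k+r-l}(z)}{(k+r-l)!}
-\sum_{j=0}^{r-l}(-1)^j\binom{k+j-1}{j}\frac{B^\rr_{r-l-j}(z)}{(r-l-j)!}\frac{B_{k+j}(\alpha)}{(k+j)!}.
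\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{KMT}}]\label{square}
Let $k,r\in\N$ and $0\leq z\leq1$. Suppose that $0<z<1$ if $k\leq2$, and that $rz\notin\Z$ if $k=1$. Then, with $c_l=c_l(z,\{rz\})$,
\begin{multline}\label{square-f}
\pi^r\sum_{\substack{(m,n)\in\Z^2\\m\neq0}}\frac{(-1)^{rn}}{(\sinh(m\pi))^r}\frac{e^{2\pi(m+ni)r(z-1/2)}}{(m+ni)^k}\\
=\sum_{l=4}^{k+r}\frac{(2\varpi)^lH_l}{l!}(2\pi)^{k+r-l}c_l-\frac{(2\pi)^{k+r-1}}{2}c_2-(2\pi)^{k+r}c_0,
\end{multline}
where for $k=1$ the series is summed over $\abs m\leq M$, $\abs n\leq N$ and any of the limits \eqref{limits} is taken. Wherever $[rz]$ is constant, the right-hand side is a polynomial in $\pi$, $\varpi^4$, $z$ with rational coefficients, whose degrees do not exceed $k+r$, $[(k+r)/4]$, $k-1$. For $r=1$ these degrees are attained, and
\begin{equation}\label{c-r1}
c_0=\frac{B_{k+1}(z)-B_1(z)B_k(z)}{k!},\qquad c_l=\frac{B_{k+1-l}(z)}{(k+1-l)!}\quad(l\geq2).
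\end{equation}
\end{theorem}

The proof of the general theorem in \cite{KMT}, which is also the one outlined in the survey \cite{KMT-S}, integrates $\eta^{-k}\fD_r(\eta)$ over parallelograms growing in both directions. Here $\fD_r$ is a theta quotient multiplied by a power of the generating function of Bernoulli polynomials. Four lemmas, supported by five auxiliary ones, show that the integral tends to $0$ in the various cases. An infinite row of poles of order $r+1$ must then be summed and matched with the generating function of the generalized Hurwitz numbers.

We keep $\fD_r$ and the residue theorem, but replace $\eta^{-k}$ by an elementary function $P_k(\eta)$ for which $P_k\fD_r$ is \emph{periodic}. Two sides of the contour then cancel. The other two have fixed length, and the integrand is exponentially small on them in all cases at once. Only one multiple pole remains, and by Cauchy's formula its residue is the generalized Hurwitz number divided by $k!$. The order of summation becomes a question about the series alone, which is answered by taking one difference.

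The tools are classical. Summing a lattice series row by row goes back to Eisenstein and Kronecker (see \cite{Weil}), and counting residues in a period strip is a familiar way of expanding theta quotients in Lambert series. The closest use of row summation is due to Xu \cite{Xu}. For rectangular lattices and the characters $(\pm1)^n$, he reduces double series of this kind to single hyperbolic series, and obtains values by quoting separate evaluations of those, such as Ling's \cite{Ling}. Our argument needs no such evaluations. It also makes no use of the formulas of Kronecker and Katayama, or of any result of \cite{KMT}.

Section \ref{sec-2} contains notation and three elementary lemmas. The general theorem is stated in Section \ref{sec-3} and proved in Section \ref{sec-4}. We derive the explicit formulas, including Theorem \ref{square}, in Section \ref{sec-5}, and close with examples.

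\section{Preliminaries}\label{sec-2}

Fix $\omega_1,\omega_2\in\mathbb{C}\setminus\{0\}$ such that $\tau=\omega_2/\omega_1$ has positive imaginary part, and let $\Lambda=\omega_1\Z+\omega_2\Z$. We follow the notation of \cite{KMT}, but omit the arguments $\omega_1,\omega_2$.

\subsection{Kronecker's function}

The Jacobi theta function
\[
\theta(t)=-i\sum_{n\in\Z}(-1)^ne^{\pi i(n+1/2)^2\tau+2\pi i(n+1/2)t}
\]
is odd and entire. Its zeros are the points of $\Z+\tau\Z$, all simple, and it satisfies $\theta(t+1)=-\theta(t)$ and $\theta(t+\tau)=-e^{-\pi i\tau-2\pi it}\theta(t)$. For $-1<x,y<1$, put
\[
\fE(\xi)=\fE(\xi;x,y)=
\begin{cases}
\dfrac{e^{2\pi ix\xi/\omega_1}}{\omega_1}\dfrac{\theta'(0)\theta(\xi/\omega_1+x\tau-y)}{\theta(\xi/\omega_1)\theta(x\tau-y)}&((x,y)\neq(0,0)),\\[4mm]
\dfrac{1}{\omega_1}\dfrac{\theta'(\xi/\omega_1)}{\theta(\xi/\omega_1)}+\dfrac{2\pi i\xi}{\omega_1\omega_2}&((x,y)=(0,0)).
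\end{cases}
\]
By these properties of $\theta$, the function $\fE$ is holomorphic outside $\Lambda$, has a simple pole with residue $1$ at $0$, and satisfies
\begin{equation}\label{per-E}
\fE(\xi+\omega_1)=e^{2\pi ix}\fE(\xi)+\varepsilon,\qquad\fE(\xi+\omega_2)=e^{2\pi iy}\fE(\xi),
\end{equation}
where $\varepsilon=2\pi i/\omega_2$ if $(x,y)=(0,0)$, and $\varepsilon=0$ otherwise. The proof of Theorem \ref{main} uses nothing else about $\fE$.

\subsection{The generating function of Bernoulli polynomials}

For $z\in\mathbb{C}$, put
\[
\fF(\xi;z)=\frac{2\pi i}{\omega_2}\frac{e^{2\pi i\xi z/\omega_2}}{e^{2\pi i\xi/\omega_2}-1}.
\]
This function is holomorphic outside $\omega_2\Z$, has a simple pole with residue $1$ at $0$, and satisfies
\begin{equation}\label{per-F}
\fF(\xi+\omega_2;z)=e^{2\pi iz}\fF(\xi;z).
\end{equation}
We write $\fF^{(j)}$ for its $j$th derivative in $\xi$.

\begin{lemma}\label{decay}
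Let $0\leq z\leq1$, and let $\xi=a\omega_1+b\omega_2$ with $a,b\in\mathbb{R}$, $\abs a\geq1$. Then $\fF(\xi;z)=O(1)$, and for some $\delta>0$,
\[
\fF^{(j)}(\xi;z)=O(e^{-\delta\abs a})\qquad\text{if $j\geq1$ or $0<z<1$.}
\]
The first bound is uniform for $0\leq z\leq1$, and the second on compact subsets of $0<z<1$.
\end{lemma}

\begin{proof}
We have $\abs{e^{2\pi i\xi/\omega_2}}=e^{\kappa a}$ with $\kappa=\Re(2\pi i/\tau)>0$. Hence
\[
\abs{\fF(\xi;z)}\leq\frac{2\pi}{\abs{\omega_2}}\,\frac{e^{-\kappa\min(z,1-z)\abs a}}{1-e^{-\kappa/2}}\qquad(\abs a\geq1/2).
\]
This settles $j=0$. It also settles $j=1$ for $z=0,1$, since $\fF'(\xi;0)=\fF'(\xi;1)=-\fF(\xi;1/2)^2$. Cauchy's inequality on discs of a fixed small radius carries the bounds over to higher derivatives.
\end{proof}

For $k\in\N$ and $\eta\notin\omega_2\Z$ we define $P_k(\eta;\alpha)=-\fF^{(k-1)}(-\eta;\alpha)/(k-1)!$, so that for small $\xi$,
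\begin{equation}\label{gen-P}
-\fF(\xi-\eta;\alpha)=\sum_{k=1}^\infty P_k(\eta;\alpha)\xi^{k-1}.
\end{equation}
The following well-known expansion shows that $P_k$ is $\eta^{-k}$ summed along a row of the lattice.

\begin{lemma}\label{row}
If $0\leq\alpha<1$ and $(k,\alpha)\neq(1,0)$, then
\[
P_k(\eta;\alpha)=\lim_{N\to\infty}\sum_{\abs n\leq N}\frac{e^{2\pi in\alpha}}{(\eta+n\omega_2)^k}.
\]
\end{lemma}

\begin{proof}
Integrating an exponential, we find $\int_0^1\fF(\xi;\alpha)e^{-2\pi in\alpha}d\alpha=(\xi-n\omega_2)^{-1}$. Differentiate $k-1$ times and put $\xi=-\eta$. This shows that the series is the Fourier series of the smooth function $\alpha\mapsto P_k(\eta;\alpha)$ on $[0,1]$. By Dirichlet's theorem it converges to that function for $0<\alpha<1$. If $k\geq2$, both sides are continuous at $\alpha=0$.
\end{proof}

\subsection{Limits of double sums}

The three limits considered in \cite{KMT} are
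\begin{equation}\label{limits}
\lim_{M,N\to\infty},\qquad\lim_{M\to\infty}\lim_{N\to\infty},\qquad\lim_{N\to\infty}\lim_{M\to\infty},
\end{equation}
where in the first one $M$ and $N$ tend to infinity in any manner. When all three exist and agree, we denote their value by $\Lim_{M,N}$. The next lemma is a form of Abel's partial summation.

\begin{lemma}\label{abel}
Let $u:\Z^2\to\mathbb{C}$ tend to $0$ at infinity, and let $\abs\chi=1$, $\chi\neq1$. If one of
\[
u(m,n+1)-\chi u(m,n),\qquad u(m+1,n)-\chi u(m,n)
\]
is absolutely summable over $\Z^2$, then $\Lim_{M,N}\sum_{\abs m\leq M}\sum_{\abs n\leq N}u(m,n)$ exists.
\end{lemma}

\begin{proof}
By symmetry we may assume that $v(m,n)=u(m,n+1)-\chi u(m,n)$ is absolutely summable. We have
\[
(1-\chi)\sum_{\substack{\abs m\leq M\\\abs n\leq N}}u(m,n)
=\sum_{\substack{\abs m\leq M\\\abs n\leq N}}v(m,n)+\sum_{\abs m\leq M}\bigl(u(m,-N)-u(m,N+1)\bigr).
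\]
Since $\abs{u(m,n+1)}$ and $\abs{u(m,n)}$ differ by at most $\abs{v(m,n)}$, and $u$ tends to $0$,
\[
\abs{u(m,-N)}+\abs{u(m,N+1)}\leq\sum_{\abs n>N}\abs{v(m,n)}.
\]
So the last sum over $m$ converges as $M\to\infty$, and tends to $0$ uniformly in $M$ as $N\to\infty$. Each of the three limits therefore equals $(1-\chi)^{-1}\sum_{m,n}v(m,n)$.
\end{proof}

\section{The formula of Komori, Matsumoto and Tsumura}\label{sec-3}

Let $k,r\in\N$, $-1<x,y<1$ and $0\leq z\leq1$, and put $\alpha=\{y+rz\}$. The hyperbolic-sine analogue of Eisenstein series is
\begin{multline}\label{def-G}
\mathcal{G}_k^\rr(x,y,z)\\
=\Lim_{M,N}\sum_{\substack{0<\abs m\leq M\\\abs n\leq N}}
\frac{(-1)^{rn}}{(\sinh(m\pi i/\tau))^r}\frac{e^{2\pi i(m(x+r(z-1/2)/\tau)+n(y+r(z-1/2)))}}{(m\omega_1+n\omega_2)^k}.
\end{multline}
It is considered in the following two cases:
\begin{itemize}
\item[(A)] $k\geq3$; or $k=2$ and $0<z<1$.
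\item[(B)] $k=2$, $z\in\{0,1\}$ and $(x,y)\neq(0,0)$; or $k=1$, $0<z<1$ and $\alpha\neq0$.
\end{itemize}
Put $\fD_r(\xi)=\fE(\xi;x,y)\fF(\xi;z)^r$. For $(x,y,z)\neq(0,0,1)$, define
\begin{equation}\label{def-K}
\fK_r(\xi)=\fK_r(\xi;x,y,z)=\fD_r(\xi)-\Res_{\eta=0}\fD_r(\eta)\fF(\xi-\eta;\alpha)\qquad(\xi\notin\Lambda).
\end{equation}
At the remaining point the convention of \cite{KMT} is
\begin{equation}\label{def-K1}
\fK_r(\xi;0,0,1)=(-1)^{r+1}\fK_r(-\xi;0,0,0).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{KMT}}]\label{main}
The function $\fK_r$ is meromorphic on $\mathbb{C}$ and holomorphic at $0$. Define $\mathcal{K}_{k,r}$ by
\[
\fK_r(\xi;x,y,z)=\sum_{k=1}^\infty\frac{\mathcal{K}_{k,r}(x,y,z)}{k!}\xi^{k-1}.
\]
In cases {\rm(A)} and {\rm(B)} the three limits in \eqref{def-G} exist and agree, and
\begin{equation}\label{main-f}
\mathcal{K}_{k,r}(x,y,z)=-k!\Bigl(\frac{\pi i}{\omega_2}\Bigr)^r\mathcal{G}_k^\rr(x,y,z).
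\end{equation}
In case {\rm(A)} the series converges absolutely and uniformly in $x,y,z$, with $z$ in a compact subset of $(0,1)$ when $k=2$.
\end{theorem}

\begin{remark}
The range of uniformity is left implicit in \cite{KMT}. For $k=2$ it has to be read as above, because the series of absolute values diverges at $z=0$ and $z=1$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec-4}

Write $\lambda=m\omega_1+n\omega_2$. For $m\neq0$ put
\[
f_m=\fF(m\omega_1;z)^r=\Bigl(\frac{\pi i}{\omega_2}\Bigr)^r\frac{e^{2\pi imr(z-1/2)/\tau}}{(\sinh(m\pi i/\tau))^r},
\qquad u(m,n)=f_m\frac{e^{2\pi i(mx+n\alpha)}}{\lambda^k},
\]
and let $f_0=0$, $u(0,n)=0$. Then $u(m,n)$ is $(\pi i/\omega_2)^r$ times the general term of \eqref{def-G}. We shall identify both sides of \eqref{main-f} with $k!R_k$, where
\[
R_k=\Res_{\eta=0}\fD_r(\eta)P_k(\eta;\alpha).
\]

\begin{lemma}\label{local}
Let $(x,y,z)\neq(0,0,1)$. Then $\fK_r$ is meromorphic on $\mathbb{C}$ and holomorphic at $0$, and $\mathcal{K}_{k,r}=k!R_k$ for every $k\in\N$.
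\end{lemma}

\begin{lemma}\label{global}
If $(k,\alpha)\neq(1,0)$, then
\[
R_k=-\lim_{M\to\infty}\lim_{N\to\infty}\sum_{\abs m\leq M}\sum_{\abs n\leq N}u(m,n).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
The residue in \eqref{def-K} is a linear combination of $\fF^{(j)}(\xi;\alpha)$, $0\leq j\leq r$, so $\fK_r$ is meromorphic. Take $\rho>0$ such that $0$ is the only point of $\Lambda$ in $\abs\eta\leq2\rho$. For $0<\abs\xi<\rho$, the two terms of \eqref{def-K} are the residues of $-\fD_r(\eta)\fF(\xi-\eta;\alpha)$ at $\eta=\xi$ and at $\eta=0$. Hence
\[
\fK_r(\xi)=-\frac{1}{2\pi i}\int_{\abs\eta=\rho}\fD_r(\eta)\fF(\xi-\eta;\alpha)\,d\eta.
\]
The right-hand side is holomorphic in $\abs\xi<\rho$, and by \eqref{gen-P} its coefficient of $\xi^{k-1}$ is $R_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{global}]
By \eqref{per-E} and \eqref{per-F}, the shift $\eta\mapsto\eta+\omega_2$ multiplies $\fD_r$ by $e^{2\pi i\alpha}$ and $P_k$ by $e^{-2\pi i\alpha}$. Thus $\fD_rP_k$ has period $\omega_2$. Integrate it around the parallelogram with vertices $\pm(M+1/2)\omega_1\pm\omega_2/2$.

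The two sides parallel to $\omega_1$ cancel. The other two have length $\abs{\omega_2}$. On them $\fE=O(M)$ by \eqref{per-E}, while $\fF(\eta;z)=O(1)$ and $P_k=O(e^{-\delta M})$ by Lemma \ref{decay}. So the integral tends to $0$ as $M\to\infty$.

Inside the contour there are poles only at $m\omega_1$, $\abs m\leq M$. For $m\neq0$ the only singular factor is $\fE$, which has a simple pole with residue $e^{2\pi imx}$. Therefore
\[
R_k+\lim_{M\to\infty}\sum_{0<\abs m\leq M}e^{2\pi imx}f_mP_k(m\omega_1;\alpha)=0.
\]
By Lemma \ref{row}, the $m$th term is $\lim_{N\to\infty}\sum_{\abs n\leq N}u(m,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check convergence. Since $\abs\lambda^2$ is comparable to $m^2+n^2$,
\begin{equation}\label{major}
\sum_{\lambda\neq0}\abs\lambda^{-3}<\infty,\qquad\sum_{\lambda\neq0}e^{-\delta\abs m}\abs\lambda^{-2}<\infty\quad(\delta>0).
\end{equation}
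Lemma \ref{decay} gives $f_m=O(1)$, and $f_m=O(e^{-\delta\abs m})$ if $0<z<1$, with the required uniformity. This proves the absolute and uniform convergence in case (A).

In case (B) we apply Lemma \ref{abel}; note that $u(m,n)=O(\abs\lambda^{-1})$. If $\alpha\neq0$, then
\[
u(m,n+1)-e^{2\pi i\alpha}u(m,n)=O\bigl(\abs{f_m}\abs\lambda^{-k-1}\bigr)\qquad(\lambda\neq0),
\]
which is summable because $(k+1,z)$ falls under (A). If $\alpha=0$, then (B) forces $k=2$, $y=0$ and $x\neq0$. In this case
\[
u(m+1,n)-e^{2\pi ix}u(m,n)=O\bigl(\abs\lambda^{-3}+\abs{f_{m+1}-f_m}\abs\lambda^{-2}\bigr)\qquad(\lambda\neq0,-\omega_1).
\]
Lemma \ref{decay}, applied to $(\fF^r)'=r\fF^{r-1}\fF'$, gives $f_{m+1}-f_m=O(e^{-\delta\abs m})$, so this is summable by \eqref{major}. Hence the three limits exist and agree.

In both (A) and (B) we have $(k,\alpha)\neq(1,0)$. Lemmas \ref{local} and \ref{global} now give the remaining assertions for $(x,y,z)\neq(0,0,1)$.

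For $(x,y,z)=(0,0,1)$, the analytic properties of $\fK_r$ follow from \eqref{def-K1}, and \eqref{main-f} is asserted only for $k\geq3$. Each side of \eqref{main-f} is $(-1)^{k+r}$ times its value at $(0,0,0)$: the left by \eqref{def-K1}, and the right by the substitution $(m,n)\mapsto(-m,-n)$. This completes the proof.
\end{proof}

\section{Expression of $\mathcal{K}_{k,r}$ by $\mathcal{H}_l$ and $B_j^\rr$}\label{sec-5}

The Hurwitz functions $\mathcal{H}_l(x,y)$ are defined by
\[
\fE(\xi;x,y)=\sum_{l=0}^\infty\frac{\mathcal{H}_l(x,y)}{l!}\xi^{l-1}.
\]
We have $\mathcal{H}_0=1$, and $\mathcal{H}_1(0,0)=0$ because $\fE(\xi;0,0)$ is odd. The second main result of \cite{KMT} amounts to the computation of $R_k$. The case $(x,y)=(0,0)$, which is obtained there by letting $x\to0$, needs no separate argument.

\begin{theorem}[{\cite[Theorem 5.1]{KMT}}]\label{explicit}
For $k,r\in\N$ and $(x,y,z)\neq(0,0,1)$,
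\[
\mathcal{K}_{k,r}(x,y,z)=k!\sum_{l=0}^{k+r}\frac{\mathcal{H}_l(x,y)}{l!}\Bigl(\frac{2\pi i}{\omega_2}\Bigr)^{k+r-l}c_l(z,\{y+rz\}).
\]
\end{theorem}

\begin{proof}
Put $\nu=2\pi i/\omega_2$. From \eqref{bern} and the definition of $P_k$,
\begin{align*}
\fF(\eta;z)^r&=\sum_{j=0}^\infty\frac{\nu^jB_j^\rr(z)}{j!}\eta^{j-r},\\
P_k(\eta;\alpha)&=\eta^{-k}-\sum_{j=0}^\infty(-1)^j\binom{k+j-1}{j}\frac{\nu^{k+j}B_{k+j}(\alpha)}{(k+j)!}\eta^j.
\end{align*}
Multiplying, we obtain for arbitrary $z$ and $\alpha$
\begin{equation}\label{res-c}
\Res_{\eta=0}\eta^{l-1}\fF(\eta;z)^rP_k(\eta;\alpha)=\nu^{k+r-l}c_l(z,\alpha)\qquad(0\leq l\leq k+r),
\end{equation}
while the residue is $0$ for $l>k+r$. Hence, for all $(x,y,z)$,
\begin{equation}\label{R-explicit}
R_k=\sum_{l=0}^{k+r}\frac{\mathcal{H}_l(x,y)}{l!}\nu^{k+r-l}c_l(z,\{y+rz\}),
\end{equation}
and the theorem follows from Lemma \ref{local}.
\end{proof}

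\begin{proof}[Proof of Theorem \ref{square}]
Take $(\omega_1,\omega_2)=(1,i)$ and $(x,y)=(0,0)$. By \eqref{hurwitz}, the Weierstrass zeta-function of $\Z+i\Z$ has the expansion
\[
Z(\xi)=\frac1\xi-\sum_{l\geq4}\frac{(2\varpi)^lH_l}{l!}\xi^{l-1},
\]
and $Z(i\xi)=-iZ(\xi)$. The function $\fE-Z$ is odd, and its derivative is elliptic without poles. So $\fE(\xi)=Z(\xi)+\gamma\xi$ with a constant $\gamma$. By \eqref{per-E}, the shifts by $1$ and by $i$ add $2\pi-\gamma$ and $-i\gamma$ to $Z$. The second increment is $-i$ times the first, whence $\gamma=\pi$. Thus
\[
\mathcal{H}_2(0,0)=2\pi,\qquad\mathcal{H}_l(0,0)=-(2\varpi)^lH_l\quad(l\geq3).
\]
The left-hand side of \eqref{square-f} converges by Theorem \ref{main}, and equals $-R_k$ by Lemma \ref{global}. Now \eqref{R-explicit} gives \eqref{square-f}, including the case $z=1$.

The bounds for the degrees in $\pi$ and $\varpi^4$ are visible from \eqref{square-f}. For $z$ we separate an exponential factor, as in \cite[Theorem 5.2]{KMT}. With $p=[rz]$ fixed,
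\[
\fF(\eta;z)^r\fF(\xi-\eta;rz-p)=e^{2\pi rz\xi}\,\fF(\eta;0)^r\fF(\xi-\eta;-p).
\]
The coefficient of $\xi^{k-1}$ has degree at most $k-1$ in $z$. By \eqref{gen-P} and \eqref{res-c}, so has every $c_l(z,rz-p)$.

Finally let $r=1$. We may replace $\{z\}$ by $z$, because $B_j(0)=B_j(1)$ for $j\geq2$ and $z=1$ occurs only for $k\geq3$. Then \eqref{def-c} reduces to \eqref{c-r1}. From $B_j(z)=z^j-\frac j2z^{j-1}+\frac{j(j-1)}{12}z^{j-2}+\cdots$ we find that the coefficient of $z^{k-1}$ on the right-hand side of \eqref{square-f} is $(2\pi)^k(\pi-3)/(6(k-1)!)$. So the degrees in $z$ and $\pi$ are $k-1$ and $k+1$. The degree in $\varpi^4$ is $[(k+1)/4]$ since $H_l\neq0$ for $4\mid l$.
\end{proof}

\begin{remark}
Lemma \ref{global} also covers $k=2$, $(x,y)=(0,0)$, $z\in\{0,1\}$, which lies outside (A) and (B). Hence \eqref{square-f} remains true for $k=2$ and $z=0,1$, provided that the sum over $n$ is taken first.
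\end{remark}

\section{Examples}\label{sec-6}

We recover some values found in \cite{TsBul,KMT}. Throughout, $(\omega_1,\omega_2)=(1,i)$ and $z=1/2$.

\begin{example}
For $(k,r)=(3,1)$ we have $(c_0,c_2,c_4)=(7/1440,-1/24,1)$, and \eqref{square-f} becomes \eqref{tsumura}. For $(k,r)=(2,2)$ we have $(c_0,c_2,c_4)=(11/720,-1/6,1)$, so
\[
\sum_{\substack{(m,n)\in\Z^2\\m\neq0}}\frac{1}{(\sinh(m\pi))^2(m+ni)^2}=\frac{\varpi^4}{15\pi^2}-\frac{11}{45}\pi^2+\frac23\pi.
\]
\end{example}

\begin{example}
Since $P_1(m;1/2)=\pi/\sinh(m\pi)$, Lemma \ref{row} gives
\[
\mathcal{G}_1^{\langle2p-1\rangle}(0,0,1/2)=\pi\sum_{m\neq0}\frac{1}{(\sinh(m\pi))^{2p}}\qquad(p\in\N)
\]
(compare \cite[Corollary 3.5]{Xu}). This is \cite[Proposition 7.1]{KMT}, on which the application to $q$-zeta functions in that paper rests. For $k=r=1$ we have $(c_0,c_2)=(-1/12,1)$, so the left-hand side is $\pi/3-1$ when $p=1$. With $q=e^{-2\pi}$ this yields the $q$-zeta value
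\[
\zeta_q(2)=(1-q)^2\sum_{m=1}^\infty\frac{q^m}{(1-q^m)^2}=\frac{(1-q)^2}{8}\Bigl(\frac13-\frac1\pi\Bigr).
\]
\end{example}

\end{document}
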